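# Zero effective velocity and quantitative homogenization for the Liouville equation in random potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalibard homogenized the Liouville equation with a bounded stationary ergodic potential. Her theorem gives convergence in the mean, without a rate, to a transport equation whose velocity $\xi^\sharp$ is identified only in one-dimensional and separable cases. We prove that $\xi^\sharp=0$ for Poisson potentials with radial or nonnegative scatterers, in every dimension $N\ge2$ and at every intensity, and that the homogenization error is $O(1/|\log\varepsilon|)$. For a class of crystals with independent impurities we prove a diffusive upper bound at all times, the rate $O(\sqrt\varepsilon)$, and recurrence in the plane. We also obtain almost sure homogenization in the general ergodic setting.

## 1. Introduction

### 1.1 Setting

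Let $(\tau_y)_{y\in\mathbb R^N}$ be an ergodic measure-preserving action on $(\Omega,\mathbb P)$, and let $u(y,\omega)=u(0,\tau_y\omega)$. We study

$$\partial_tf^\varepsilon+\xi\cdot\nabla_xf^\varepsilon-\tfrac1\varepsilon\nabla u(\tfrac x\varepsilon,\omega)\cdot\nabla_\xi f^\varepsilon=0,\qquad f^\varepsilon|_{t=0}=F_0(x,\xi,\tau_{x/\varepsilon}\omega).$$

Let $\phi_t$ be the Hamiltonian flow of $H=\frac12|\xi|^2+u(y,\omega)$. We always assume:

**(A)** Almost surely $u\in W^{2,\infty}_{\rm loc}$ and $\phi_t$ is complete. Moreover $\mathbb E\,u_-(0)^{(N+1)/2}<\infty$.

For $\zeta=(\xi,\omega)$ put
$$(Y_t,\Xi_t)=\phi_t(0,\xi),\qquad S_t\zeta=(\Xi_t,\tau_{Y_t}\omega),\qquad M_t=\sup_{|s|\le t}|Y_s|.$$
For a compact interval $J$, the flow $S_t$ preserves the finite measure $d\mu_J=\mathbf 1_J(H(0,\xi,\omega))\,d\xi\,d\mathbb P$. This is [D, Lemma 2.1], whose proof uses only stationarity and Liouville's theorem. Let $P$ denote the Birkhoff average along $S_t$. The *effective velocity* is
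$$\xi^\sharp=P\xi=\lim_{t\to\pm\infty}Y_t/t.$$

With $\zeta=(\xi,\tau_{x/\varepsilon}\omega)$, Dalibard's decomposition is $f^\varepsilon=f+g+r^\varepsilon$, where
$$f=(PF_0)(x-t\xi^\sharp(\zeta),\zeta),\qquad g=(F_0-PF_0)(x-t\xi^\sharp(\zeta),S_{-t/\varepsilon}\zeta).$$
In the slow variables, both profiles are annihilated by $\partial_t+\xi^\sharp\cdot\nabla_x$. By the method of characteristics,
$$r^\varepsilon=F_0\big(x+\varepsilon Y_{-t/\varepsilon}(\zeta),S_{-t/\varepsilon}\zeta\big)-F_0\big(x-t\xi^\sharp(\zeta),S_{-t/\varepsilon}\zeta\big).\tag{1}$$

### 1.2 Previous results

Dalibard's main theorem [D], which extends the periodic result of Frénod and Hamdache [FH], states that $r^\varepsilon\to0$ in $L^1_{\rm loc}(dt\,dx\,d\xi;L^1(\Omega))$ when $u$ is bounded. For $N=1$ she computes $\xi^\sharp$, which is nonzero at energies above $\sup u$.

Knauf and Schumacher [KS] study the distribution of the asymptotic velocity for lattice and Poisson potentials. In their Section 3 they raise the question whether it vanishes at high energy when $N\ge2$. They also give a lattice model, with possibly independent impurities, where it does not. So independence alone does not decide the question.

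Much more is known when the density or the coupling tends to zero. See [G] for the kinetic limit, and Lutsko and Tóth [LT] and its references for diffusion on time scales tied to the small parameter. These results do not control $t\to\infty$ in a fixed medium, which is what (1) requires.

For planar aperiodic Lorentz gases, recurrence is known to be topologically typical [Le], and it is a hypothesis of the recent mixing theorem [CL]. The survey [DL, §5.6.3] describes the state of the random problem.

I know of no earlier proof that $\xi^\sharp=0$ at all energies for a fixed Poisson potential with $N\ge2$, and of no rate for $r^\varepsilon$ in such a medium.

### 1.3 New results

Let $\operatorname{Lip}F_0$ be the Lipschitz constant of $F_0$ in $x$, taken uniformly in $(\xi,\omega)$. We measure the error by
$$\mathcal E_J(\varepsilon,t)=\sup_x\ \mathbb E\int\sup_{0\le s\le t}|r^\varepsilon(s,x,\xi,\omega)|\ \mathbf 1_J\big(H(\tfrac x\varepsilon,\xi,\omega)\big)\,d\xi .$$

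**Poisson potentials.** Let $\omega$ be a Poisson process of intensity $\rho>0$, and let
$$u(y,\omega)=\Phi\Big(\sum_{p\in\omega}W(y-p)\Big).$$
Here $W\in C_c^\infty(\mathbb R^N)$ is not identically zero, and $\Phi$ is smooth with $\Phi(0)=0$ and $0<\Phi'\le C$. Assume one of the following:

* **(P1)** $W$ is radial. No sign condition is imposed.
* **(P2)** $W\ge0$ and $\Phi(+\infty)=+\infty$. No symmetry is imposed.

The usual Poisson potential is $\Phi(s)=s$. Taking $\Phi=\tanh$ and a radial $W\ge0$ gives a potential satisfying the hypotheses of [D]. Assumption (A) holds because $|u(y)|\le C\#(\omega\cap B(y,1))$, which has all moments and almost surely grows at most linearly in $y$.

**Theorem 1.** *Let $N\ge2$ and $\rho>0$, and assume (P1) or (P2). Then $\xi^\sharp=0$ almost everywhere. For every compact interval $J\subset\mathbb R\setminus\{0\}$ there is $C$ such that*
$$\int M_t\,d\mu_J\le\frac{Ct}{\log t}\quad(t\ge4),\qquad \mathcal E_J(\varepsilon,t)\le\frac{Ct\operatorname{Lip}F_0}{\log(t/\varepsilon)}\quad(t\ge4\varepsilon).$$

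Thus the macroscopic equation is $\partial_tf=0$. This holds even for an arbitrarily weak bounded potential, at energies far above $\sup u$.

**Crystals with impurities.** Let $u_0\ge0$ be smooth and $\mathbb Z^N$-periodic. Let $V(|y|)$ be smooth and supported in the closed unit ball, with $V'<0$ on $(0,1)$. Set
$$u(y)=u_0(y)+\sum_{k\in\mathbb Z^N}\eta_k\,V(|y-p_k|/r_0).$$
The $\eta_k$ are Bernoulli with parameter $\rho\in(0,1]$, the $p_k$ are uniform in $k+[r_0,1-r_0]^N$, and all these variables are independent. A uniform random shift makes $u$ stationary and ergodic, and it then satisfies the hypotheses of [D].

Fix a compact interval $J\subset(0,V(0))$. We impose a deterministic condition on the background:

**(R)** Every orbit of $u_0$ with energy in $J$ that enters $Q=(0,1)^N$ transversally through a face passes, before leaving $Q$, through the centre of a ball $B(y,5r_0)\subset Q\cap\{u_0=0\}$. It does so during its first visit to that ball after entering $Q$.

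Section 6.3 verifies (R) for a periodic array of rooms connected by doors, in every dimension.

**Theorem 2.** *Let $N\ge2$ and assume (R). Then $\xi^\sharp=0$ $\mu_J$-almost everywhere, and for all $t,R,\varepsilon>0$,*
$$\mu_J(M_t\ge R)\le\frac{Ct}{R^2},\qquad\int M_t\,d\mu_J\le C\sqrt t,\qquad\mathcal E_J(\varepsilon,t)\le C\sqrt{\varepsilon t}\,\operatorname{Lip}F_0 .$$
*If $N=2$, then almost surely Lebesgue-almost every orbit with energy in $J$ returns to every neighbourhood of its initial state at arbitrarily large times.*

**General ergodic potentials.** The last result is more elementary. It applies in particular to both models above.

**Theorem 3.** *Assume only (A), with $N\ge1$. Let $F_0$ be bounded and uniformly continuous in $x$, uniformly in $(\xi,\omega)$. Then almost surely, for all $R$, $t_0$ and compact $J$,*
$$\int_{|x|<R}\int\sup_{0\le t\le t_0}|r^\varepsilon|\ \mathbf 1_J\big(H(\tfrac x\varepsilon,\xi,\omega)\big)\,d\xi\,dx\longrightarrow0\qquad(\varepsilon\to0).$$

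The rate in Theorem 2 is the one a nondegenerate central limit theorem would give, but I prove no matching lower bound. I do not expect the logarithm in Theorem 1 to be optimal.

### 1.4 Method

Let $T(L)$ be the mean flux of orbits crossing a slab of width $L$. The medium beyond the slab is independent of these orbits. It can send one crossing orbit into the *time reversal of another*, and the particle then retraces that second orbit to the bottom of the slab. This needs no information about the dynamics inside the slab. Counting pairs of orbits bounds the decrease of $T$ from below.

The local modifications are in the spirit of finite-energy arguments in percolation [BK]. Crossing paths are also reconnected in Li's work on the discrete mirror model [Li]. The change of variables from scatterer centres to flight data is Gallavotti's [G]. The recurrence proof is modelled on the Nash-Williams criterion [NW].

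## 2. Flux and displacement

In Sections 2–6, $u$ is smooth and $N\ge2$. Constants $c,C>0$ depend only on the model and on $J$. Write $y=(y_1,y')$ and call $y_1$ the *height*. Everything applies equally to the other coordinate directions.

Fix $E\in J$. Liouville measure on $\{H=E\}$ is $d\Lambda=|\xi|^{N-2}dy\,d\theta$, where $\theta=\xi/|\xi|$; thus $dy\,d\xi=d\Lambda\,dE$. On a section $\{H=E,\ y_1=s,\ \xi_1\ne0\}$ the *flux measure* is $d\lambda=dy'd\xi'$. We use three standard facts.

**Invariance.** In flow-box coordinates, $d\Lambda=dt\,d\lambda$. Passage maps between transversal sections preserve $\lambda$, and so does time reversal $\iota(y,\xi)=(y,-\xi)$.

Where $u=0$, a state determines an oriented line $\ell$, and $d\lambda=(2E)^{(N-1)/2}d\ell$. Here $d\ell$ is the usual measure on oriented lines. It satisfies $d\ell\,ds=dq\,d\theta$, where $q=\ell(s)$, $s$ is arclength, and $\theta$ is the direction of $\ell$. We write $|A|$ for the measure of a set of lines, and $-\ell$ for the reversed line.

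**Null sets.** The states of energy $E$ that are tangent to a given coordinate hyperplane, or lie over an edge of the cubic lattice, are covered by countably many manifolds of dimension at most $2N-3$. The orbits through them are therefore null for $\Lambda$ and for $\lambda$. We discard these orbits.

**Mass transport.** Suppose the law of the medium is invariant under horizontal integer translations. For a random subset $A$ of a horizontal section that is covariant under these translations, its *mean flux* is
$$\nu(A)=\mathbb E\,\lambda\big(A\cap\{y'\in[0,1)^{N-1}\}\big).$$
Covariant measure-preserving maps preserve such means per unit area. Indeed, the expected mass sent from horizontal cube $k$ to cube $k'$ depends only on $k'-k$, so summing over $k$ or over $k'$ gives the same result. The same argument applies with covariant weights or multiplicities.

Let $\Sigma=\{H=E,\ y_1=0,\ \xi_1>0\}$. Let $\mathcal C_L\subset\Sigma$ consist of the states whose orbits reach height $L$ before returning to height $0$. Define
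$$T(L)=T_E(L)=\nu(\mathcal C_L).$$
This function is nonincreasing in $L$ and bounded by a constant $T_*$.

**Lemma 1.** *Suppose the medium is invariant in law under horizontal integer translations, its flow is complete, and $\sup_y\mathbb E\,u_-(y)^{(N-1)/2}<\infty$. Then for $\nu$-almost every $z\in\Sigma$ the orbit leaves the slab $\{0<y_1<L\}$ at a finite time $\sigma(z)$. If $m(z)$ is the length it travels in $\{a\le y_1\le b\}$ before that time, then $\int m\,d\nu\le C(b-a)$, uniformly in $L$.*

*Proof.* The map $(t,z)\mapsto\phi_tz$ is injective on $\{0<t<\sigma(z)\}$. Hence, for covariant $h\ge0$,
$$\int d\nu\int_0^{\sigma}h(\phi_tz)\,dt\le\mathbb E\int_{0<y_1<L,\ y'\in[0,1)^{N-1}}h\,d\Lambda .$$
Take $h=1$, and then $h=|\xi|\mathbf 1_{a\le y_1\le b}$. ∎

**Lemma 2.** *In a stationary medium, let $M^1_t=\sup_{0\le s\le t}|Y_s\cdot e_1|$. Then*
$$\int(M^1_t-L)_+\,d\mu_J\le2t\int_JT_E(L)\,dE .$$

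*Proof.* Let $n_a$ be the number of crossings of the slab $\{a\le y_1\le a+L\}$, in either direction, that begin during $[0,t]$. The heights visited during $[0,t]$ form an interval of length at least $M_t^1$. Therefore $\int n_a\,da\ge(M^1_t-L)_+$.

By stationarity,
$$\iint n_a\,da\,d\mu_J=\mathbb E\int_{y'\in[0,1)^{N-1}}n_0(y,\xi,\omega)\,\mathbf 1_J(H)\,dy\,d\xi .$$
Write $(y,\xi)=\phi_{-s}z$, where $s\in[0,t]$ and $z$ is the initial state of the crossing being counted. Then $dy\,d\xi=ds\,d\lambda\,dE$. Upward and downward crossings have the same mean flux, by time reversal. By mass transport, the right side equals $2t\int_JT_E(L)\,dE$. ∎

The same bound holds for negative times, by the symmetry $\xi\mapsto-\xi$. Also, if $\xi^\sharp=0$ $\mu_J$-almost everywhere, then (1) and stationarity give
$$\mathcal E_J(\varepsilon,t)\le\varepsilon\operatorname{Lip}F_0\int M_{t/\varepsilon}\,d\mu_J.\tag{2}$$
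It remains to bound $T(L)$.

## 3. One radial scatterer

Let $V(|y|)$ be smooth and supported in the closed unit ball, and let $E>0$. Call a nonempty open interval $I\subset(0,\pi)$ *usable* if the following holds. For every oriented line $\ell$ with direction $\theta$, every point $q=\ell(s)$, and every $\theta'$ with $\angle(\theta,\theta')\in I$, there is a centre $p=p(q,\theta,\theta')$, depending smoothly on its arguments, such that:

* A lone scatterer at $p$ sends the orbit arriving along $\ell$ into the line through $q$ with direction $\theta'$.
* $|p-q|\le2$, and the orbit has length at most $C$ in $B(p,1)$.
* For fixed $\ell$, the Jacobian satisfies $dp\ge c\,ds\,d\theta'$.

The map $(s,\theta')\mapsto p$ is injective, because $\ell$ and $p$ determine the outgoing line.

**Lemma 3.**

*(a) Suppose $V$ is not identically zero on any interval $(1-\eta,1)$. Then every $E_0>0$ has a neighbourhood on which one interval is usable, with uniform constants.*

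*(b) Suppose $V'<0$ on $(0,1)$, and let $J\subset(0,V(0))$ be compact. Then some interval $(\pi-\psi_0,\pi)$ is usable, uniformly for $E\in J$.*

*Proof.* Write the incoming line as $p+b\beta+\mathbb R\theta$, where $\beta\perp\theta$ is a unit vector. The outgoing direction is $\theta'=\theta\cos\chi+\beta\sin\chi$, with the classical deflection angle
$$\chi(b)=\pi-2b\int_{r_b}^\infty\frac{dr}{r\sqrt{w(r)^2-b^2}},\qquad w(r)=r\sqrt{1-V(r)/E}.$$
Here $r_b$ is the outermost turning radius. When the turning point is nondegenerate, the orbit crosses the unit ball in finite time and $\chi$ is smooth in $(b,E)$.

The orbit is symmetric about its pericentre. So for $0<|\chi|<\pi$, the incoming and outgoing lines meet at $q=p+b\beta-b\tan(\chi/2)\theta$. Cylindrical coordinates for $p$ and spherical coordinates for $\theta'$ give
$$|p-q|=\frac b{\cos(\chi/2)},\qquad dp=\frac{b^{N-2}}{|\sin\chi|^{N-2}\,|\chi'(b)|}\,ds\,d\theta'.\tag{3}$$

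(a) We have $w(1)=w'(1)=1$. Hence $w$ has a smooth inverse $r(w)$ on a neighbourhood of $[1,\infty)$, and the turning point is nondegenerate for $b$ near $1$. Put $k(w)=\log(r(w)/w)$. For $a,b<1$ close to $1$, a change of variable and then Fubini's theorem give the Abel inversion formulas
$$\chi(b)=-2b\int_b^1\frac{k'(w)\,dw}{\sqrt{w^2-b^2}},\qquad\int_a^1\frac{\chi(b)\,db}{\sqrt{b^2-a^2}}=\pi k(a).$$
If $\chi$ vanished near $1$, then so would $k$, and hence $V$. Since $\chi(b)\to0$ as $b\to1$, there is therefore $b_0<1$ with $0<|\chi(b_0)|<\pi/2$ and $\chi'(b_0)\neq0$. Apply the implicit function theorem near $(b_0,E_0)$ and use (3).

(b) The turning point is nondegenerate for all $b\in[0,1)$, and the head-on orbit is reflected. By smooth dependence of the flow on initial data, $\psi=\pi-\chi$ is smooth up to $b=0$, with $\psi(0)=0$. The part $r\ge1$ of the integral gives $\psi(b)\ge2\arcsin b$, so $\psi'(0)\ge2$.

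Thus $\psi\asymp b$ and $\psi'\asymp1$ for small $b$, uniformly on $J$. By (3), the Jacobian is bounded below and $|p-q|=b/\sin(\psi/2)\le1$. ∎

## 4. Joining two lines

A *polygon* consists of vertices $q_1,\dots,q_n$, an incoming direction $\theta_0$ and an outgoing direction $\theta_n$. Its edges are
$$\Gamma_0=q_1-\mathbb R_+\theta_0,\qquad\Gamma_j=[q_j,q_{j+1}]\quad(1\le j<n),\qquad\Gamma_n=q_n+\mathbb R_+\theta_n .$$

**Lemma 4.** *Let $I\subset(0,\pi)$ be a nonempty open interval. There are $n_0,R_0,\delta>0$ with the following property. Let $q,q'\in\bar B(0,6)$ with $|q-q'|\ge1$, and let $\theta,\theta'$ be unit vectors. Then there is a polygon with $n\le n_0$ vertices in $B(0,R_0)$ and with $(q_1,\theta_0,q_n,\theta_n)=(q,\theta,q',\theta')$, such that:*

1. *every turning angle is at distance at least $\delta$ from the complement of $I$;*
2. *$\operatorname{dist}(q_j,\Gamma_k)\ge\delta$ whenever $k\notin\{j-1,j\}$, except possibly for $(j,k)=(1,n)$ and $(n,0)$.*

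*Proof.* Join two directions when their angle lies in $I$. All directions near a given one have a common neighbour, so the components of this graph are open. Since $N\ge2$, the sphere is connected, and hence so is the graph.

Choose a walk $\theta=\theta_0,\theta_1,\dots,\theta_n=\theta'$ whose interior terms include all the vectors $\pm e_i$. Then $q'-q=\sum_{j=1}^{n-1}s_j\theta_j$ for some $s_j>0$. This gives a polygon with turning angles in $I$, and that property is open in $(q_2,\dots,q_{n-1})$.

Each incidence $q_j\in\Gamma_k$ to be excluded is a null condition on these free vertices. This is clear if $q_j$ is itself free. If $j\in\{1,n\}$, then $\Gamma_k$ has a free endpoint, and its other endpoint differs from $q_j$ almost everywhere. The incidence then forces the free endpoint onto a line.

A small perturbation therefore gives both properties for some $\delta>0$. The same interior vertices work for nearby data, with $\delta/2$. Compactness of the set of data makes the constants uniform. ∎

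Now let $V$ be as in Lemma 3(a). Say that $(p_1,\dots,p_n)$ *joins* $\ell$ to $\ell'$ if the following holds. The balls $\bar B(p_j,1)$ are disjoint. In the potential $\sum_jV(|y-p_j|)$, the orbit of energy $E$ arriving along $\ell$ visits the open balls once each, in order, and leaves along $-\ell'$.

**Lemma 5.** *There are constants $n_0,R,K_0,C_0,C,c$, locally uniform in $E>0$, with the following property. Let $K\ge K_0$, and let $A$ be a measurable set of oriented lines meeting $B(x,K)$. Let $D_n(\ell)$ be the set of tuples in $B(x,RK)^n$ that join $\ell$ to some $\ell'\in A$ by an orbit of length at most $CK$ in $B(x,RK+1)$. Then*
$$\int_A\sum_{n\le n_0}|D_n(\ell)|\,d\ell\ \ge\ cK^{-(N-1)n_0}\,|A|\,\big(|A|-C_0K^{1-N}\big).$$

*Proof.* Take $x=0$, a usable interval $I$, and $R=R_0+1$. Call a polygon *good* if its vertices lie in $B(0,R_0K+1)$, its turning angles lie in $I$, and $\operatorname{dist}(q_j,\Gamma_k)>8$ for all $k\notin\{j-1,j\}$.

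*Good polygons give orbits.* Let $\theta_j$ be the direction of $\Gamma_j$, and put $p_j=p(q_j,\theta_{j-1},\theta_j)$. The balls $\bar B(q_j,3)$ contain the scatterers, are disjoint, and meet only their two adjacent edges. Outside these balls the orbit therefore follows the polygon. So if $\Gamma_0$ lies along $\ell$ and $\Gamma_n$ along $-\ell'$, with $\ell'\in A$ and $n\le n_0$, the tuple belongs to $D_n(\ell)$.

*The Jacobian.* Fix $\ell$ and $n$. Write $q_1=\ell(s_0)$ and $q_{j+1}=q_j+s_j\theta_j$. The map
$$(s_0,\theta_1,\dots,s_{n-1},\theta_n)\mapsto(p_1,\dots,p_n)$$
is injective and block triangular, with Jacobian at least $c^n$. For $1\le j<n$ we have $ds_j\,d\theta_j=s_j^{1-N}dq_{j+1}$ and $s_j\le CK$. Also $dq_n\,d\theta_n=ds'\,d\ell'$, where $q_n=\ell'(s')$. Hence
$$dp_1\cdots dp_n\ge cK^{-(N-1)n_0}\,ds_0\,dq_2\cdots dq_{n-1}\,ds'\,d\ell'.\tag{4}$$

*Most pairs admit many good polygons.* Parametrize each line by arclength from its point closest to $0$. Call $(\ell,\ell')$ *separated* if both of the following hold:

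* some $q\in\{\ell(0),\ell(K)\}$ is at distance more than $10$ from $\ell'$;
* some $q'\in\{\ell'(4K),\ell'(5K)\}$ is at distance more than $10$ from $\ell$.

The lines meeting two balls of radius $10$ whose centres are $K$ apart have measure $O(K^{1-N})$. So the nonseparated pairs in $A\times A$ have measure at most $C_0K^{1-N}|A|$.

For a separated pair, $|q|,|q'|\le6K$ and $|q-q'|\ge K$. Apply Lemma 4 to $q/K$, $q'/K$ and the directions of $\ell$ and $-\ell'$, and dilate the result by $K$. Now move every vertex by less than $1$, keeping $q_1$ on $\ell$ and $q_n$ on $\ell'$.

If $K_0$ is large, all the resulting polygons are good. Indeed, separation handles the two exceptional pairs $(j,k)$, and Lemma 4 handles the other pairs and the angles. Thus for some $n\le n_0$ the good values of $(s_0,q_2,\dots,q_{n-1},s')$ have measure at least $c$. Integrate (4) over the separated pairs. ∎

## 5. Proof of Theorem 1

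Rescale so that $\max\{|y|:y\in\operatorname{supp}W\}=1$. Under (P1), an isolated point produces the potential $\Phi\circ W$, which satisfies the hypothesis of Lemma 3(a).

**Proposition 6.** *Uniformly for $E\in J$ and $L\ge2$, if $T=T(L)>0$, then*
$$T(L)-T\big(L+CT^{-1/2}\big)\ge e^{-C/T}.$$

*Proof.* Let $\mathcal R\subset\mathcal C_L$ be the set of states whose orbits return to height $0$ before reaching $L+C_2T^{-1/2}$. The constant $C_2$ is chosen last, large enough for the excursions constructed below. It suffices to prove $\nu(\mathcal R)\ge e^{-C/T}$. Since $T\le T_*$, constant factors and powers of $T$ can be absorbed into this exponential.

Let $\Pi=\{y_1>L+1\}$, and split the process into the independent parts $\omega^+=\omega\cap\Pi$ and $\omega^-=\omega\setminus\Pi$. The set $\mathcal C_L$ depends only on $\omega^-$. We use two observations.

First, an orbit segment remains an orbit if we add or remove points at distance at least $1$ from it.

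Second, let $\gamma$ be a curve starting at height $0$, and let $m$ be its length above height $L-1$. Then
$$\{p\in\Pi:\operatorname{dist}(p,\gamma)<1\}\ \text{ is covered by at most $m$ balls of radius }3.\tag{5}$$
To see this, take a maximal $2$-separated set of points of $\gamma$ above height $L$. The unit balls around them are disjoint, and each contributes at least $1$ to $m$.

**The case (P1).** For $z\in\mathcal C_L$, let $\gamma(z)$ be its orbit in the medium $\omega^-$, stopped at height $0$ or $L+2$. The potential of $\omega^-$ vanishes at heights at least $L+2$. By Lemma 1, the orbit is almost surely stopped in finite time, and its length $m(z)$ above $L-1$ satisfies $\int m\,d\nu\le C$.

Discard the states with $m>4C/T$. They have mean flux at most $T/4$.

The states at height $L+2$ with $0<\theta\cdot e_1<\eta$ have mean flux $O(\eta^2)$. So, losing at most another $T/4$, we can discard the states that exit at the top with $\theta\cdot e_1<c\sqrt T$.

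Split the remaining states into $\mathcal G_0$, which return to height $0$, and $\mathcal G_1$, which exit at the top. Both sets depend only on $\omega^-$, and one of them has mean flux at least $T/4$.

*Suppose $\nu(\mathcal G_0)\ge T/4$.* Condition on $\omega^-$ and let $z\in\mathcal G_0$. By (5), with probability at least $e^{-C/T}$ no point of $\omega^+$ lies within distance $1$ of $\gamma(z)$. In that event $z\in\mathcal R$. Hence $\nu(\mathcal R)\ge\frac T4e^{-C/T}$.

*Suppose $\nu(\mathcal G_1)\ge T/4$.* Then $E>0$, so $J\subset(0,\infty)$. By compactness we may take the constants of Lemma 5 to be uniform on $J$.

Let $K$ be the least multiple of $N$ exceeding $C_1T^{-1/2}$, where $C_1$ is large. Let $Q$ be a horizontal $(N-1)$-cube of side $K/N$, centred at a point $x$ of height $L+4+RK$. Let $A=A(\omega^-)$ be the set of exit lines of states in $\mathcal G_1$ that pass through $Q$. Each $\ell\in A$ comes from a unique state $z(\ell)$. By mass transport,
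$$\alpha:=\mathbb E|A|\ge c_1TK^{N-1},$$
where $c_1$ does not depend on $C_1$. Since $N\ge2$, we have $\alpha K^{N-1}\ge c_1C_1^2$. Choose $C_1$ so that $K\ge K_0$ and $c_1C_1^2\ge2C_0$. Jensen's inequality then gives
$$\mathbb E\big[|A|(|A|-C_0K^{1-N})\big]\ge\alpha^2/2.\tag{6}$$

Take $\ell\in A$ and a tuple $\mathbf p\in D_n(\ell)$ joining $\ell$ to $\ell'\in A$. All its scatterers lie above height $L+2$. In the medium $\omega^-\cup\mathbf p$, the orbit of $z(\ell)$ therefore behaves as follows:

1. It follows $\gamma(z(\ell))$ and then the line $\ell$.
2. It visits the scatterers $\mathbf p$ and descends along $-\ell'$.
3. It retraces $\gamma(z(\ell'))$ down to height $0$.

This excursion stays below height $L+CK$. Its length above $L+2$ is at most $CK/\sqrt T\le C/T$. By (5), the part $U(\mathbf p)$ of its open unit neighbourhood that lies in $\Pi$ has volume at most $C/T$.

If $\mathbf p\subset\omega^+$ and $\omega^+$ has no other point in $U(\mathbf p)$, this excursion is the true one, and $z(\ell)\in\mathcal R$. For given $\omega$ and $\ell$, at most one tuple has this property. Indeed, such a tuple lists, in order, the points of $\omega^+$ met by the true excursion.

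We use the multivariate Mecke formula [LP, Theorem 4.4]. For a sum over $n$-tuples of distinct points of $\omega^+$ and $h\ge0$, it states that
$$\mathbb E\sum_{\mathbf p}h(\mathbf p,\omega^+\setminus\mathbf p)=\rho^n\int_{\Pi^n}\mathbb E\,h(\mathbf p,\omega^+)\,d\mathbf p.$$
It yields
$$\mathbb P\big(z(\ell)\in\mathcal R\mid\omega^-\big)\ge\sum_{n\le n_0}\rho^n\int_{D_n(\ell)}e^{-\rho|U(\mathbf p)|}d\mathbf p\ge ce^{-C/T}\sum_{n\le n_0}|D_n(\ell)|.$$
By mass transport, Lemma 5 and (6),
$$\nu(\mathcal R)\ge\frac c{|Q|}\,\mathbb E\int_A\mathbb P\big(z(\ell)\in\mathcal R\mid\omega^-\big)\,d\ell\ge cK^{-C}\alpha^2e^{-C/T}\ge e^{-C'/T}.$$

**The case (P2).** Here we can build a wall. Choose $c_0>0$ and a ball $B(y_*,\eta)\subset B(0,1)$ on which $W\ge c_0$. Choose an integer $m_0$ with $\Phi(m_0c_0)>\max J$.

Partition the layer $\{L+1<y_1\le L+3\}$ into blocks lying over the horizontal unit cubes. Subdivide the blocks into congruent cubes of diameter less than $\eta$. Call a block *full* if each of its small cubes contains at least $m_0$ points. This event has a probability $\pi_0>0$ independent of $L$.

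Let $\tilde{\mathbb P}$ be the law under which each block is independently conditioned to be full, the rest of the process being unchanged. Under $\tilde{\mathbb P}$ we have $u\ge0$ everywhere and $u>E$ at height $L+2$. The set $\mathcal C_L$ still has mean flux $T$.

By Lemma 1, almost every orbit from $\mathcal C_L$ returns to height $0$ without reaching $L+2$. Let $\mathcal B(z)$ be the set of blocks at distance less than $1$ from this excursion. By Lemma 1 and (5), the states of $\mathcal C_L$ with $\#\mathcal B(z)\le C/T$ have mean flux at least $T/2$ under $\tilde{\mathbb P}$.

Fix the coordinates $(y',\xi')$ of $z$ and a finite set $\mathcal B$ of blocks. Consider the event that $z\in\mathcal C_L$, that its orbit returns to height $0$ before reaching $L+2$, and that $\mathcal B(z)=\mathcal B$. This event does not depend on the blocks outside $\mathcal B$. Its $\mathbb P$-probability is therefore at least $\pi_0^{\#\mathcal B}$ times its $\tilde{\mathbb P}$-probability. Summing over $\mathcal B$ and integrating in $(y',\xi')$ gives $\nu(\mathcal R)\ge\frac T2\pi_0^{C/T}$. ∎

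*Proof of Theorem 1.* Fix $L\ge2$ and suppose $\delta=T(L)>0$. Put $D=C\delta^{-1/2}$. For $2\le s\le L$ we have $T(s)\ge\delta$, so Proposition 6 and monotonicity give
$$T(s)-T(s+D)\ge e^{-C/\delta}.$$
Summing over $s=2,2+D,\dots$ up to $L$ yields $(L-2)D^{-1}e^{-C/\delta}\le T_*$. Hence $L\le e^{C'/\delta}$, that is,
$$T_E(L)\le\frac{C'}{\log L}\qquad(E\in J).$$

Apply Lemma 2 with $L=\sqrt t$, in each coordinate and both time directions. This gives $\int M_t\,d\mu_J\le Ct/\log t$. By Fatou's lemma, $\xi^\sharp=0$ $\mu_J$-almost everywhere. Since $J\subset\mathbb R\setminus\{0\}$ is arbitrary and $\{H=0\}$ is null, $\xi^\sharp=0$ almost everywhere. The error bound follows from (2). ∎

## 6. Proof of Theorem 2

### 6.1 Backscattering in one cell

Consider the states of energy $E\in J$ that enter $Q=(0,1)^N$. Let $X_p(z)$ be the first exit state of $z$, when it exists, if the cell contains an impurity at $p$.

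**Lemma 7.** *For every measurable set $A$ of entering states,*
$$\int_{[r_0,1-r_0]^N}\lambda\{z\in A:X_p(z)\in\iota A\}\,dp\ge c\,\lambda(A)^2 .$$

*Proof.* Take $\psi_0$ from Lemma 3(b). By (R), the entering states are covered by finitely many classes, whose number does not depend on $E$. Each class is indexed by a direction $\theta_0$ and a ball $B_0=B(y_0,\frac92r_0)\subset Q\cap\{u_0=0\}$. It consists of the states whose $u_0$-orbit meets $B_0$ before leaving $Q$, and whose first chord in $B_0$ satisfies:

* it passes at distance less than $r_0/2$ from $y_0$;
* its direction makes an angle less than $\psi_0/2$ with $\theta_0$.

Some class contains a fixed fraction of $A$. On this class, the map from a state to the line of its first chord is injective, and it preserves measure up to a constant factor. So this part of $A$ gives a set $\mathcal A$ of lines with $|\mathcal A|\ge c\lambda(A)$.

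For $q\in B(y_0,r_0)$, let $a(q)$ be the measure of the set of directions of the lines of $\mathcal A$ through $q$. Each line of $\mathcal A$ has a chord of length at least $r_0$ in this ball. Hence $\int a(q)\,dq\ge r_0|\mathcal A|$.

Take distinct $\ell,\ell'\in\mathcal A$ through such a point $q$, coming from $z,z'\in A$. The angle between $\ell$ and $-\ell'$ lies in $(\pi-\psi_0,\pi)$. Lemma 3(b), rescaled by $r_0$, gives a centre $p$ whose impurity sends $\ell$ into $-\ell'$. This impurity is supported in $\bar B(y_0,4r_0)\subset B_0$, so $p\in[r_0,1-r_0]^N$.

The orbits of $z$ and $z'$ are unchanged until they first enter $B_0$. Therefore $X_p(z)=\iota z'$. Using $dp\ge c\,ds\,d\theta'$, the identity $d\ell\,ds=dq\,d\theta$, and Cauchy–Schwarz, the integral in the lemma is at least
$$c\int_{B(y_0,r_0)}a(q)^2\,dq\ge c|\mathcal A|^2\ge c\lambda(A)^2.\qquad∎$$

### 6.2 The diffusive bound and recurrence

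First omit the random shift. For a cell $Q_k=k+Q$ with $k_1=n\ge1$, let $A_k$ be the set of terminal states of crossings from height $0$ to height $n$ that enter $Q_k$. This set is independent of the impurity in $Q_k$. By mass transport, $\mathbb E\lambda(A_k)=T(n)$.

An orbit that enters $Q_k$ through $A_k$ and leaves it through $\iota A_k$ retraces a crossing down to height $0$. It does not reach height $n+1$ on the way. Lemma 7 and Jensen's inequality give
$$T(n)-T(n+1)\ge c\,\mathbb E\lambda(A_k)^2\ge c\,T(n)^2 .$$
As long as $T(n+1)>0$, this implies $1/T(n+1)-1/T(n)\ge c$. Hence $T(n)\le C/n$.

After the shift, every crossing of a slab of width $L\ge2$ contains a crossing of a lattice slab of width $\lfloor L\rfloor-1$. Passing to the first such subcrossing is injective and preserves flux. Together with $T\le T_*$, this gives
$$T_E(L)\le C/L\qquad(L>0,\ E\in J).$$

Lemma 2 now yields $\int(M^1_t-L)_+\,d\mu_J\le Ct/L$, and likewise for the other coordinates and for negative times. Taking $L=R/(2\sqrt N)$ and using Markov's inequality gives the tail bound. Taking $L=\sqrt t$ gives $\int M_t\,d\mu_J\le C\sqrt t$. Hence $\xi^\sharp=0$ $\mu_J$-almost everywhere, and (2) gives the error bound.

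**Recurrence.** Let $N=2$, omit the shift, and write $Z_n=[-n,n]^2$. Fix an integer $m\ge1$. For $n>m$, let $U(n)$ be the expected flux of states leaving $Z_m$ whose orbits reach $\partial Z_n$ before returning to $Z_m$.

Their terminal states enter the $8n$ cells that share a side with $\partial Z_n$ from outside. Let $A_k$ be the set of those entering the cell $Q_k$. It is independent of the impurity in $Q_k$. The same backscattering argument and Cauchy–Schwarz give
$$U(n)-U(n+1)\ge c\sum_k\mathbb E\lambda(A_k)^2\ge\frac{c\,U(n)^2}{8n}.$$
Since $\sum1/n$ diverges, $U(n)\to0$.

The outgoing states that remain forever in a bounded annulus have zero flux, by the finite-volume argument of Lemma 1. So almost every outgoing state returns to $Z_m$. Integrating over $E\in J$, we find that almost surely the orbits having a last visit to some $Z_m$ form a Lebesgue null subset of $H^{-1}(J)$.

Let $O\subset H^{-1}(J)$ be bounded and relatively open. Let $O'$ be the set of its points that never return to $O$ at a positive integer time. The sets $\phi_jO'$, $j\ge0$, are disjoint. So for $D=\{y\in Z_m,\ H\in J\}$,
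$$\int_{O'}\sum_{j\ge0}\mathbf 1_D(\phi_jz)\,dz\le|D|<\infty .$$
Speeds are bounded, so for large $m$ the preceding paragraph shows that the sum is infinite for almost every $z\in O$. Hence $O'$ is null, and so are its preimages under the maps $\phi_j$. Almost every point of $O$ therefore returns to $O$ infinitely often. Letting $O$ range over a countable base proves recurrence. ∎

### 6.3 An example satisfying (R)

Fix $h>2$ and put $\delta=1/(30\sqrt h)$. Choose two smooth functions:

* $v$ on $\mathbb R$ is even, $1$-periodic and nonincreasing on $[0,\frac12]$, with $v(0)=1$ and $v=0$ on $[\delta,\frac12]$.
* $G:\mathbb R^{N-1}\to[1,h]$ is $\mathbb Z^{N-1}$-periodic. In the unit cube it equals $1$ near the centre and equals $h$ outside $[0.4,0.6]^{N-1}$.

Let $\hat y_i$ denote $y$ with its $i$-th coordinate omitted, and set
$$u_0(y)=\sum_{i=1}^Nv(y_i)\,G(\hat y_i).$$
The cells are rooms with walls of height at least $h$. Each wall has a door, which is open at all energies above $1$. We claim that (R) holds whenever $J\subset(0,h/2]$ and $r_0\le\delta/5$.

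Consider an orbit entering through $y_1=0$; the other faces are treated in the same way. While $y'\in[0.3,0.7]^{N-1}$ and $y_1\le2\delta$, we have
$$\dot\xi_1=-v'(y_1)G(y')\ge-v'(y_1)\ge0.$$
So $y_1$ increases, and $\frac12\xi_1^2\ge1-v(y_1)$.

As long as $v(y_1)>\frac12$, conservation of energy forces $y'\in[0.4,0.6]^{N-1}$. Afterwards $\xi_1\ge1$ and $|\xi|\le\sqrt h$. So the orbit reaches $y_1=2\delta$ with a further horizontal displacement of at most $2\delta\sqrt h<0.1$.

The ball of radius $\delta$ about the point reached lies in $Q\cap\{u_0=0\}$. Since $y_1$ has been increasing, and the motion has been straight since height $\delta$, this is the first visit to that ball, and to the concentric ball of radius $5r_0$. This proves (R).

## 7. Proof of Theorem 3

By (A), $\xi\in L^1(\mu_J)$. Birkhoff's theorem gives $Y_{-s}+s\xi^\sharp=o(s)$ almost everywhere. Hence
$$\Delta_n:=\sup_{s\ge n}\ \frac1s\sup_{0\le s'\le s}|Y_{-s'}+s'\xi^\sharp|\longrightarrow0\qquad\mu_J\text{-a.e.}$$

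Let $\kappa$ be a bounded nondecreasing modulus of continuity for $F_0$ in $x$. By (1), for $\varepsilon\le t_0/n$,
$$\sup_{0\le t\le t_0}|r^\varepsilon|\le\kappa\big(t_0\Delta_n(\xi,\tau_{x/\varepsilon}\omega)\big).$$
Put $G_n(\omega)=\int\kappa(t_0\Delta_n(\xi,\omega))\,\mathbf 1_J(H(0,\xi,\omega))\,d\xi$. By dominated convergence, $\mathbb EG_n\to0$.

For $\varepsilon\le t_0/n$, the integral in Theorem 3 is at most $\int_{|x|<R}G_n(\tau_{x/\varepsilon}\omega)\,dx$. By Wiener's ergodic theorem, this converges almost surely to $|B(0,R)|\,\mathbb EG_n$ as $\varepsilon\to0$. Now let $n\to\infty$. By monotonicity it suffices to consider countably many $R$, $t_0$ and $J$, so one null set serves for all of them. ∎
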